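\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\expect}{\operatorname{\mathbb E}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Degree sequences of random subgraphs\\ of arbitrary regular graphs}
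\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint distribution of the numbers of vertices of each
degree in a random subgraph of an arbitrary $d$-regular graph on $n$
vertices. The subgraph may have a given number of edges or a given edge
probability. We also treat the out-degrees of a random orientation.

In each case the distribution is within $\chi^2$-divergence $O(1/n)$ of a
model made from independent binomial variables. The implied constant is
absolute, and nothing is assumed about the degree, the density or the
structure of the host graph. Hence the sorted degree sequence has the same
distribution for all $d$-regular hosts of order $n$, up to total variation
distance $O(n^{-1/2})$. Both orders of magnitude are best possible.
A similar theorem holds for biregular bipartite hosts, even when one colour
class has size polylogarithmic in that of the other.
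\end{abstract}

{\small\noindent\textbf{Keywords.} degree sequence, random subgraph, regular
graph, bipartite graph, orientation, percolation, binomial model,
universality.}

\section{Introduction}\label{s:intro}

Take a random subgraph of a regular graph $G$ and record how many vertices
have degree 0, how many have degree 1, and so on. We call this record the
\emph{census}. It is equivalent to the sorted degree sequence, so it
determines the extreme degrees, the other order statistics, and all the gaps
and ties between them.

When $G$ is complete, the census is described by the binomial models of
McKay and Wormald~\cite{MW97}. McKay and Skerman~\cite{MS} found the
corresponding models for complete bipartite graphs and digraphs. We will show
that completeness plays no part in this description. The binomial model gives
the distribution of the census for \emph{every} regular host, with an error
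bounded in terms of the number of vertices alone. For example, a hypercube
and a disjoint union of cliques with the same order and degree cannot be told
apart by the census of a random subgraph, with probability of success bounded
away from that of a guess. Sorting is essential here. In a union of cliques
the degree sum on each component is even, and the binomial model has no such
property.

The problem has several other formulations. Keeping edges independently is
bond percolation on $G$. If the vertices are coupons, sold in pairs that form
edges of $G$, the census says how many coupons have been collected each
number of times. A bipartite host is a set of permitted positions in a binary
matrix, and the census consists of the sorted row sums and the sorted column
sums. For a square matrix these are the sorted out-degrees and the sorted
in-degrees of a random subgraph of a regular digraph.

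\subsection{Historical notes}\label{s:historical}

Binomial models for degree sequences have been derived from asymptotic
enumeration. McKay and Wormald~\cite{MW97} treated sparse and dense random
graphs and conjectured that their model holds in between. This was proved by
Liebenau and Wormald~\cite{LW1}. McKay and Skerman~\cite{MS} used the formula
of Canfield, Greenhill and McKay~\cite{CGM} to treat dense bipartite graphs
with classes of nearly equal size. Liebenau and Wormald~\cite{LW2} extended
the model with a fixed number of edges to essentially all densities when the
smaller class has at least $n^{10/11+\varepsilon}$ vertices, and to some less
balanced cases. In all of this work the host is complete, or complete
bipartite with at most a perfect matching removed.

Stein's method gives normal approximations for a fixed number of degree
counts~\cite{BKR,GR}, and total variation approximations for some lattice
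vectors of fixed dimension~\cite{BLX}. When $d$ grows, the census has an
unbounded number of entries, some nearly normal and some nearly Poisson.
A few other statistics are known not to depend on the regular host. Diskin,
Kang and Lichev~\cite{DKL} proved this to first order for the matching number
after percolation. Borb\'enyi and Csikv\'ari~\cite{BC} showed that, for a
random orientation of a connected cubic graph, the number of sources minus
the number of sinks has a distribution depending only on the order.

Our proof uses no enumeration formula. It is based on the subgraph counting
polynomial, and we take from~\cite{BC} the idea of studying this polynomial
through changes of basis on the edges, including the change that relates
subgraphs to orientations. Other borrowed tools are credited where they
appear.

\subsection{Notation}\label{s:notation}

The letters $C,c$ denote positive absolute constants, which may change from
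line to line. Constants implied by $O(\,)$ are also absolute unless we say
otherwise, and ``large'' means larger than an absolute constant. We write
$(x)_j=x(x-1)\cdots(x-j+1)$ and $q=1-p$. For distributions $\D,\D'$ on a
finite set, with the support of $\D$ inside that of $\D'$, put
\[
 \chi^2(\D,\D')=\sum_\tau
  \frac{\bigl(\Prob_\D(\tau)-\Prob_{\D'}(\tau)\bigr)^2}{\Prob_{\D'}(\tau)}.
\]

\subsection{Graph models}\label{s:graphmodels}

A \emph{host} is a simple graph $G$ with $n$ vertices and $N$ edges, of one
of two kinds. In the \emph{regular case} all vertices have degree $d$, and
they form a single class $V_1$. In the \emph{bipartite case} there are two
colour classes $V_1,V_2$, and vertices in the same class have the same
degree. Let $n_i=\abs{V_i}$, let $m=\min_i n_i$, and let $\Delta$ be the
maximum degree. For a vertex $v$, let $d_v$ be its degree and $n_v$ the size
of its class. The product $n_vd_v$ equals $2N$ in the regular case and $N$ in
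the bipartite case. In both cases $N\ge m\Delta/2$.

Let $\Omega$ be the set of the $2N$ half-edges of $G$, and let $\Omega_i$
consist of those at vertices of $V_i$. The \emph{census} of a set
$X\subseteq\Omega$ lists, for each $i$ and $j$, the number of vertices of
$V_i$ that have exactly $j$ half-edges in $X$. Each of our models is a random
set $X$, and we use the same symbol for the distribution of its census.

\begin{enumerate}
\item (\textit{$k$-model $\G_k$, for $0\le k\le N$})
 Choose $k$ edges uniformly at random, and let $X$ contain both halves of
 each.
\item (\textit{$p$-model $\G_p$, for $0<p<1$})
 Do the same with the edges chosen independently with probability $p$.
\item (\textit{Orientation model $\Or$, in the regular case})
 Orient the edges independently and uniformly, and let $X$ be the set of
 their initial halves.
\end{enumerate}

\subsection{Binomial models}\label{s:binomialmodels}

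The next four models depend only on the class sizes and degrees.

\begin{enumerate}
\item (\textit{Independent model $\I_p$})
 Put each half-edge in $X$ independently with probability $p$. The degrees
 are then independent, with distributions $\Bin(d_v,p)$.
\item (\textit{Binomial $k$-model $\B_k$})
 Let $\X_k$ be the family of sets $X$ with $\abs X=2k$ in the regular case,
 or with $\abs{X\cap\Omega_1}=\abs{X\cap\Omega_2}=k$ in the bipartite case.
 Choose $X$ uniformly from $\X_k$. This is $\I_p$ conditioned on the degree
 sum of each class, and each degree sequence $(s_v)$ with the correct sums
 has probability $\abs{\X_k}^{-1}\prod_v\binom{d_v}{s_v}$.
\item (\textit{Mixed model $\M_p$})
 Choose $k$ from $\Bin(N,p)$ and then use $\B_k$.
\item (\textit{Binomial orientation model $\B_*$, in the regular case})
 Condition $\I_{1/2}$ on $\abs X=N$.
\end{enumerate}

\subsection{The main theorems}\label{s:main}

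\begin{thm}\label{regular}
There is an absolute constant $C$ with the following property. Let $G$ be any
$d$-regular graph on $n$ vertices, and let $(\D,\D')$ be $(\G_k,\B_k)$ for
any $k$, or $(\G_p,\M_p)$ for any $p$, or $(\Or,\B_*)$. Then
\[
   \chi^2(\D,\D')\le \frac Cn .
\]
On the other hand, $\chi^2(\G_k,\B_k)\ge1/(8n)$ whenever $d\ge2$ and $0<k<N$.
\end{thm}

\begin{cor}\label{transfer}
In the setting of Theorem~\ref{regular}, let $f$ be any real function of the
census and $E$ any set of censuses.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\abs{\expect_\D f-\expect_{\D'}f}\le C\sqrt{\Var_{\D'}(f)/n}$.
 In particular,
 \[ \Prob_\D(E)=\Prob_{\D'}(E)+O\bigl(\sqrt{\Prob_{\D'}(E)/n}\,\bigr). \]
\item[(b)] The distributions $\D$ for any two $d$-regular hosts of order $n$
 are at total variation distance $O(n^{-1/2})$.
\item[(c)] $\Prob_{\G_p}(E)\le C\Prob_{\I_p}(E)^{2/5}$.
\end{enumerate}
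\end{cor}

By (c), any property of the sorted degrees that is likely for independent
binomials is likely for percolation on every regular graph with those
parameters.

\begin{thm}\label{bipartite}
There is an absolute constant $A$ with the following property. Let $G$ be any
biregular bipartite graph on $n$ vertices whose smaller class has size
$m\ge(\log n)^A$, and let $(\D,\D')$ be $(\G_k,\B_k)$ for any $k$, or
$(\G_p,\M_p)$ for any $p$. Then
\[
   \chi^2(\D,\D')\le \frac{(\log n)^A}{m^2}.
\]
\end{thm}

Thus the sorted degrees of the two classes are asymptotically independent
once the number of edges is given. If $G$ is complete or complete bipartite,
all the models are invariant under permutations of each class. The theorems
then hold for the \emph{labelled} degree sequence, at every density.

Here is an outline of the proof. We split the likelihood ratio of $\G_k$ to
$\B_k$ into orthogonal parts called levels. The low levels hardly depend on
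$k$, so they can be estimated using subgraphs with $O(\log^2n)$ edges. This
is done in Section~\ref{s:lemmas}. The main task, carried out in
Section~\ref{s:properties}, is to show that the high levels are negligible
for every host. Section~\ref{s:proofs} combines the two estimates.

\section{Some basic lemmas and two examples}\label{s:lemmas}

If some vertex has degree at most 1, the distributions compared in our
theorems are equal. So assume from now on that all degrees are at least 2,
which implies $N\ge m$. Write $\chi_k^2=\chi^2(\G_k,\B_k)$. Complementing $X$
shows that $\chi^2_k=\chi^2_{N-k}$.

Let $\Hil=(\CC^2)^{\otimes\Omega}$ be the space of complex functions on the
subsets of $\Omega$, with $\norm\phi^2=\sum_X\abs{\phi(X)}^2$. Let $\Gamma$
be the group of permutations of $\Omega$ that map the half-edges at each
vertex onto the half-edges at some vertex of the same class. The orbits of
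$\Gamma$ on subsets are the censuses. Let $\mu\in\Hil$ be the indicator of
the sets that are unions of edges, and let $\psi$ be the average of $\mu$
over $\Gamma$. The likelihood ratio of $\G_k$ to $\B_k$, as a function on
$\X_k$, is $L_k=\abs{\X_k}\binom Nk^{-1}\psi$. Therefore
\begin{equation}\label{norm}
  \sum_{X\in\X_k}\psi(X)^2=w_k(1+\chi_k^2),
  \qquad\text{where } w_k=\binom Nk^{\!2}\abs{\X_k}^{-1}.
\end{equation}
In the bipartite case $w_k=1$. In the regular case $w_k=u_ku_{N-k}/u_N$,
where $u_k=4^{-k}\binom{2k}k$. Always $w_k\ge u_k\ge1/(2k+1)\ge n^{-2}$.

We need two standard facts. For a finite set $W$ and $\ell\le\abs W/2$, let
$\R_\ell(W)$ be the span of the polynomials
$\prod_{i=1}^\ell(x_{a_i}-x_{b_i})$, where the $2\ell$ indices are distinct
elements of $W$. We evaluate these at indicator vectors of subsets of $W$.

\begin{itemize}
\item[(F1)] The spaces $\R_\ell(W)$ are inequivalent irreducible
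 representations of the symmetric group on $W$. The space of functions on the
 $j$-subsets of $W$ is the orthogonal sum of the restrictions of $\R_\ell(W)$
 for $\ell\le\min\{j,\abs W-j\}$, and the other $\R_\ell(W)$ restrict to
 zero. For $h\in\R_\ell(W)$, the mean of $\abs h^2$ over $j$-subsets is
 $(j)_\ell(\abs W-j)_\ell$ times a number independent of $j$.
 See~\cite{FM}.
\item[(F2)] Call the sum over $j$ of these restrictions of $\R_\ell(W)$ the
 \emph{level} $\ell$ subspace of $(\CC^2)^{\otimes W}$. The levels are the
 isotypic components for the action of $\SU$ on all tensor factors
 simultaneously. This is Schur--Weyl duality~\cite{FH}.
\end{itemize}

Let $\UU$ be the product of one copy of $\SU$ for each class, with the $i$th
copy acting on the factors in $\Omega_i$. In the bipartite case we define the
level in $\Hil$ to be the sum of the levels for $\Omega_1$ and $\Omega_2$.
The actions of $\UU$ and $\Gamma$ commute. A function supported on sets of
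size at most $L$ has only levels at most $L$. An operator on a
$\UU$-invariant subspace that commutes with $\UU$ preserves each level. Write
$\psi_{>L}$ for the projection of $\psi$ onto the levels above $L$.

\begin{lemma}\label{levels}
(a) If\/ $1\le\kappa\le k\le N/2$ and $\kappa\le N/4$, then
\[ \chi^2_k\le2\chi^2_\kappa+n^2\norm{\psi_{>2\kappa}}^2. \]
(b) In the regular case, $\chi^2_k\ge1/(8n)$ for $0<k<N$.
\end{lemma}

\begin{proof}
Let $W_\ell(k)$ be the mean square over $\X_k$ of the level $\ell$ part of
$L_k$. Then $\chi_k^2=\sum_{\ell\ge1}W_\ell(k)$, and the terms with
$\ell>2\kappa$ total at most $\norm{\psi_{>2\kappa}}^2/w_k$.

Consider the regular case. Since $L_k$ is $\Gamma$-invariant, $W_\ell(k)$ is
the maximum of
\begin{equation}\label{ratio}
   \abs{\expect_{\G_k}h}^2\big/\expect_{\B_k}\abs h^2
\end{equation}
over the $\Gamma$-invariant $h\in\R_\ell(\Omega)$, with $0/0=0$. A monomial
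whose variables meet $t$ edges has expectation $(k)_t/(N)_t$ in $\G_k$. So
$\expect_{\G_k}h$ is a polynomial in $k$ of degree at most $\ell$, and by
(F1) it vanishes when $2k<\ell$ or $2N-2k<\ell$. For odd $\ell$ this gives
$\ell+1$ zeros, so $W_\ell(k)=0$. For $\ell=2i$ it shows that the polynomial
is a multiple of $(k)_i(N-k)_i$. Using (F1) for the denominator, we obtain
numbers $\gamma_i\ge0$ independent of $k$ such that, for
$i\le\min\{k,N-k\}$,
\[
  W_{2i}(k)=\gamma_i\,\pi_i(k)\,\pi_i(N-k),\qquad
  \pi_i(k)=\prod_{j=0}^{i-1}\frac{2k-2j}{2k-2j-1}.
\]
The function $\pi_i$ is decreasing and at least 1. For $i\le\kappa$ we have
$\pi_i(N-k)\le(1+2/N)^i\le2$. Hence $W_{2i}(k)\le2W_{2i}(\kappa)$, which
gives~(a). Also $W_2(k)\ge\gamma_1\ge W_2(1)/4=\chi_1^2/4$, and a direct
calculation gives $\chi_1^2=(d-1)/(d(n-1))\ge1/(2n)$. This proves~(b).

In the bipartite case we use \eqref{ratio} for
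$h\in\R_\ell(\Omega_1)\otimes\R_{\ell'}(\Omega_2)$, identifying both
$\Omega_i$ with the edge set. By (F1), $\expect_{\G_k}h$ is zero unless
$\ell=\ell'$. If $\ell=\ell'$, it depends on $k$ through the factor
$(k)_\ell(N-k)_\ell$, while $\expect_{\B_k}\abs h^2$ depends on $k$ through
the square of that factor. So the odd levels vanish and
$W_{2\ell}(k)=W_{2\ell}(\kappa)$ for $\ell\le\kappa$.
\end{proof}

The next inequality is familiar for tensor networks; see~\cite{CY} for a
recent use of orderings in such bounds. Its last assertion is a case of
Finner's inequality~\cite{Finner}.

\begin{lemma}\label{ordering}
Take a simple graph whose vertices are linearly ordered. For each vertex $v$,
let $T_v$ be a complex function on the subsets of the set $E_v$ of edges at
$v$. Regard $T_v$ as a matrix, with rows indexed by sets of edges to earlier
vertices and columns by sets of edges to later vertices. Then, summing over
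all edge sets $H$,
\[
  \Bigl|\sum_H\prod_vT_v(H\cap E_v)\Bigr|
  \le\prod_v\norm{T_v}_{\rm op}
  \le\prod_v\Bigl(\sum_{Y\subseteq E_v}\abs{T_v(Y)}^2\Bigr)^{\!1/2}.
\]
\end{lemma}

\begin{proof}
The sum is the ordered product of the matrices $T_v\otimes I$, where $I$ is
the identity on the variables of the edges that join a vertex before $v$ to
a vertex after $v$.
\end{proof}

\begin{lemma}\label{few}
Suppose that $m$ is large and $1\le k\le m^{1/40}$. Then $\chi_k^2=O(1/n)$ in
the regular case and $\chi_k^2=O(k^{38}/m^2)$ in the bipartite case.
\end{lemma}

\begin{proof}
Let $Y_i$ count the pairs of half-edges in $X$ that share a vertex of $V_i$,
and let $Y=\sum_iY_i$. In both $\G_k$ and $\B_k$ we have
$\expect Y_i=O(k^2/n_i)$. Given that one such pair lies in $X$, the expected
number of others is $O(k^2/m)$. Therefore, in both models,
\begin{gather*}
 \Prob(Y=0)=1-O(k^2/m),\qquad \Prob(Y\ge2)=O(k^4/m^2),\\
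 \Prob(Y=Y_i=1)=\bigl(1-O(k^2/m)\bigr)\expect Y_i .
\end{gather*}
The two values of $\expect Y_i$ are equal in the bipartite case. In the
regular case their ratio is $(k)_2(2N)_2/\bigl((N)_2(2k)_2\bigr)=1+O(1/k)$.
Each of the events $Y=0$ and $Y=Y_i=1$ is a single census. These censuses
thus contribute $O(k^6/m^2)$ to $\chi^2_k$, plus $O(1/n)$ in the regular
case.

For the censuses with $Y\ge2$, we bound the two distributions separately in
the norm $\bigl(\sum_\tau f(\tau)^2/\Prob_{\B_k}(\tau)\bigr)^{1/2}$. The part
of $\B_k$ on $Y\ge2$ has norm $O(k^2/m)$. For $\G_k$ we use the triangle
inequality. One $k$-edge subgraph $H$, whose census is an orbit of size $o$,
contributes norm $(w_k\,o)^{-1/2}$.

Let $J$ be the union of the components of $H$ with at least three vertices,
and let $k'$ be the number of isolated edges of $H$. If $s_i$ vertices of
$V_i$ have positive degree and $\tau_{i,j}$ of them have degree $j$, then
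\[
  o=\prod_i\frac{(n_i)_{s_i}}{\prod_{j\ge1}\tau_{i,j}!}\,
    \prod_x\binom{d_x}{\deg_Hx}.
\]
Here $\prod_i(n_i)_{s_i}\ge\frac12\prod_in_i^{s_i}$. The product of all the
factorials is at most $(2k')!\,(2k)^{\abs{V(J)}}$ in the regular case, and at
most $k'!^2(2k)^{\abs{V(J)}}$ in the bipartite case. At most $N^{k'}/k'!$
subgraphs $H$ have a given $J$. Their total norm is therefore at most
$\sqrt{2u_{k'}/w_k}\;\omega(J)$ in the regular case and $\sqrt2\,\omega(J)$
in the bipartite case, where
\[
  \omega(J)=\prod_{x\in V(J)}
     \biggl(\frac{2k}{n_x\binom{d_x}{\deg_Jx}}\biggr)^{\!1/2}.
\]
Both bounds are $O(\sqrt k\,)\,\omega(J)$.

If $Y\ge2$, then $J$ is a triangle or has at least four vertices. For a
triangle we can replace $(2k)^3$ by $3!$ in the bound on the factorials, and
$u_{k-3}/w_k=O(1)$. There are $O(nd^2)$ triangles, and they occur only in the
regular case. Their total contribution is
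$O\bigl(nd^2(nd^2)^{-3/2}\bigr)=O(n^{-1/2})$.

Next we sum $\omega(J)$ over connected $J$ with $v$ vertices, where
$3\le v\le2k$. Fix a spanning tree of $J$, with degrees $t_x$, and apply
Lemma~\ref{ordering} to the other edges of $G$ on the same vertices. The sum
of $\prod_x\binom{d_x}{\deg_Jx}^{-1/2}$ over all $J$ with this spanning tree
is at most
\[
  \prod_x\biggl(\,\sum_{j=t_x}^{\min\{v-1,d_x\}}
     \frac{\binom{d_x-t_x}{j-t_x}}{\binom{d_x}j}\biggr)^{\!1/2}
  \le\prod_x\bigl(v\,(v/d_x)^{t_x}\bigr)^{1/2}
  \le v^{3v/2}\prod_xd_x^{-t_x/2}.
\]
To sum $\prod_xn_x^{-1/2}d_x^{-t_x/2}$ over trees, grow each tree from an
edge. The choice of the first edge contributes $N/(n_xd_x)\le1$. Attaching a
new leaf $y$ to a given vertex $x$ contributes at most
$d_x(d_xn_yd_y)^{-1/2}=n_x^{-1/2}$, and there are at most $v$ choices of $x$.
Altogether,
\[
  \sum_J\omega(J)\le(2k)^{v/2}v^{5v/2}m^{-(v-2)/2}\le\eta^{v-2},
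  \qquad\text{where }\eta=(2k)^9m^{-1/2}\le\tfrac12 .
\]
Since $\omega$ is multiplicative over components, its sum over all $J$ with
at least four vertices is at most $2\eta^2+\sum_{j\ge2}(2\eta)^j/j!=O(\eta^2)$.
These $J$ contribute norm $O(k^{19}/m)$, and the lemma follows.
\end{proof}

\subsection{Hitting times and cycles}

We give two illustrations of Theorem~\ref{regular}. First, add the edges of a
$d$-regular graph one at a time in random order, and let $\theta_j$ be the
number of edges present when the minimum degree reaches $j$. The event
$\theta_j\le k$ depends only on the census at time $k$. So
Corollary~\ref{transfer}(a) gives
\[
  \Prob(\theta_j\le k)=\binom{nd}{2k}^{\!-1}[x^{2k}]
   \biggl(\,\sum_{l=j}^d\binom dlx^l\biggr)^{\!n}+O(n^{-1/2}),
\]
uniformly over the host, $d$, $j$ and $k$.

Second, we show that Corollary~\ref{transfer}(b) cannot be improved. Take
$d=2$ and $p=\frac12$, and let $Z$ be the number of vertices of even degree
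minus the number of odd degree. For a cycle of length $\ell$ we have
$\expect e^{itZ}=\cos^\ell t+(i\sin t)^\ell$. Put $t=n^{-1/2}$. For an
$n$-cycle, the imaginary part of $\expect e^{itZ}$ is $o(1/n)$. For $n/3$
disjoint triangles it is asymptotic to $-\frac13e^{-1/2}n^{-1/2}$. The two
census distributions are therefore at total variation distance at least
$cn^{-1/2}$ when $n$ is large.

\section{Properties of the subgraph counting polynomial}\label{s:properties}

Our goal in this section is to prove that $\psi$ has almost no weight above
level $O(\log^2n)$.

For $d\ge2$, let $S^d\subseteq(\CC^2)^{\otimes d}$ consist of the functions
on subsets of $\{1,\ldots,d\}$ that depend only on the size of the subset.
It has an orthonormal basis $e_0,\ldots,e_d$, where $e_l$ is
$\binom dl^{-1/2}$ times the indicator of the $l$-subsets. We write
$T=\sum_lt_le_l$. The group $\SU$ acts unitarily and irreducibly on $S^d$.

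For $0\le j\le d$, regard $T\in S^d$ as a matrix whose rows are indexed by
subsets of the first $j$ points and whose columns are indexed by subsets of
the others. Let $\norm T_j\le\norm T$ be its operator norm. Writing $\avg$
for the average over $j=0,\ldots,d$, define
\[
  \nu(T)=\exp\bigl(\avg\log\norm T_j\bigr),\qquad
  M(T)=\max_{U\in\SU}\abs{(UT)_0}=\max_{\xi}\abs{\ip T{\xi^{\otimes d}}},
\]
where $\xi$ runs over the unit vectors of $\CC^2$ and $\nu(0)=0$. The
quantities $\norm T_j$, $\nu(T)$ and $M(T)$ are all $\SU$-invariant. If
$\abs{t_0}=M(T)$, then $t_1=0$, as we see by differentiating at $\xi=(1,0)$.

Choose a tensor $T_i$ of the appropriate degree for each class, and put
$T_v=T_i$ for $v\in V_i$. Up to a scaling of the variables, the subgraph
counting polynomial of $G$ is
\[
   F=\sum_{H\subseteq E(G)}\prod_vT_v(H\cap E_v).
\]
Our only global information about $F$ comes from choosing a random order, as
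in Radhakrishnan's proof of Br\`egman's theorem~\cite{Rad}.

\begin{lemma}\label{envelope}
$\abs F\le\prod_i\nu(T_i)^{n_i}$.
\end{lemma}

\begin{proof}
Take logarithms in Lemma~\ref{ordering} and average over all vertex orders.
Since $G$ is simple, the number of neighbours preceding $v$ is uniform on
$\{0,\ldots,d_v\}$.
\end{proof}

We now study $\nu$. Part (a) of the next lemma uses the same resolution of
the identity as the quantum de Finetti theorem~\cite{CKMR}. Part (b) is
similar to the product test of Harrow and Montanaro~\cite{HM}.

\begin{lemma}\label{tensors}
Put $\beta_j=(d+1)/\sqrt{(j+1)(d-j+1)}$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\norm T_j\le\beta_jM(T)$. Also
 $\avg\bigl(\beta_j\mathbf1_{\beta_j\ge1/x}\bigr)\le8x$ for $x>0$, and
 $\avg\beta_j\le8$.
\item[(b)] If\/ $\norm T=1$, then
 $\avg\norm T_j\le1-\bigl(1-M(T)^2\bigr)/3000$.
\item[(c)] Suppose that $f\in S^d$ has $f_0=0$, and that $f=f'+f''$ with
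 $\norm{f'}\le\frac1{20}$ and $M(f'')\le y$. Then
 \[
   \log\nu(e_0+f)\le\frac{10}9\sum_{l=1}^d\frac{\abs{f_l}^2}{l+1}+320y^2 .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Schur's lemma, the average over unit vectors $\xi$ of the projection
onto $\xi^{\otimes d}$ is $1/(d+1)$ times the projection onto $S^d$. There
are symmetric unit tensors $\phi,\phi'$ of orders $j$ and $d-j$ with
$\norm T_j=\ip T{\phi\otimes\phi'}$. Hence
\[
 \norm T_j\le(d+1)M(T)\int\abs{\ip\phi{\xi^{\otimes j}}}\,
   \abs{\ip{\phi'}{\xi^{\otimes(d-j)}}}\,d\xi\le\beta_jM(T),
\]
by Cauchy--Schwarz and the same identity in orders $j$ and $d-j$. With
$i=\min\{j,d-j\}+1$ we have $1\le\beta_j^2\le2(d+1)/i$, and each $i$ occurs
at most twice. Summing over $i\le2(d+1)x^2$ gives the second claim. The third
is the case $x=1$.

For the other parts, separate the row and column of the empty set in the
$j$th matrix of $T$, writing it as
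$\bigl(\begin{smallmatrix}t_0&\mathbf a^\top\\ \mathbf b&Q\end{smallmatrix}\bigr)$.
Then
\begin{equation}\label{border}
 \norm{\mathbf a}^2=\sum_{l\ge1}\abs{t_l}^2\frac{\binom{d-j}l}{\binom dl},
 \qquad
 \norm{\mathbf b}^2=\sum_{l\ge1}\abs{t_l}^2\frac{\binom jl}{\binom dl}.
\end{equation}

(b) By invariance we may assume that $\abs{t_0}=M(T)$ and $t_1=0$. Put
$x=\abs{t_0}^2$. At least a fifth of the values of $j$ have
$\theta=j/d\in[\frac13,\frac23]$. It suffices to show that
$\norm T_j^2\le1-(1-x)/300$ for these $j$. We may assume
$\norm T_j^2\ge\frac9{10}$. Since $\beta_j^2\le\frac92$, part (a) then gives
$x\ge\frac15$.

By \eqref{border}, $\norm{\mathbf a}^2\le(1-x)(1-\theta)^2$ and
$\norm{\mathbf b}^2\le(1-x)\theta^2$. So the Frobenius norm of $Q$ satisfies
$\norm Q_{\rm F}^2\ge2(1-x)\theta(1-\theta)$, and
\[
 \norm{t_0Q-\mathbf b\mathbf a^\top}_{\rm F}
 \ge\sqrt{(1-x)\theta(1-\theta)}\,\bigl(\sqrt{2x}-\tfrac12\bigr)
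 \ge\sqrt{(1-x)/300}.
\]
The entries of $t_0Q-\mathbf b\mathbf a^\top$ are distinct $2\times2$ minors
of our matrix. If its singular values are $\sigma_1\ge\sigma_2\ge\cdots$, the
sum of the squared moduli of all its $2\times2$ minors is
$\frac12\bigl(1-\sum\sigma_i^4\bigr)\le1-\sigma_1^2$. This proves (b).

(c) Take $T=e_0+f$. If $\beta_jy\le\frac1{20}$, then
$\norm Q_{\rm op}\le\norm f_j\le\frac1{10}$. For nonnegative numbers with
$g^2+g'^2=h^2+h'^2=1$, the arithmetic--geometric mean inequality gives
\[
  gh+\norm{\mathbf a}gh'+\norm{\mathbf b}g'h+\tfrac1{10}g'h'
  \le1+\tfrac59\bigl(\norm{\mathbf a}^2+\norm{\mathbf b}^2\bigr).
\]
So $\log\norm T_j\le\frac59(\norm{\mathbf a}^2+\norm{\mathbf b}^2)$ for these
$j$. As $\avg\binom jl/\binom dl=1/(l+1)$, they contribute at most the first
term in (c). For the remaining $j$ we have
$\log\norm T_j\le\norm f_j\le2\beta_jy$, and by (a) they contribute at most
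$320y^2$.
\end{proof}

By a standard Gaussian vector we mean one whose coordinates in an orthonormal
basis are independent complex Gaussians with $\expect\abs t^2=1$. The
Gaussian isoperimetric inequality~\cite{Borell} implies that, if such a
vector lies in a closed set with probability at least $\frac12$, then its
distance from the set exceeds $x$ with probability at most $e^{-x^2}$. Put
$\lambda=8\log n$, and let $\rho(T)$ be the distance from $T$ to
$\{T''\in S^d:M(T'')\le\sqrt\lambda\,\}$.

\begin{lemma}\label{gaussian}
Let $n$ be large and $d\le n$. If $g$ is a standard Gaussian vector in a
subspace of $S^d$, then $\Prob(\rho(g)>x)\le e^{-x^2}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
The unit sphere of $\CC^2$ has an $n^{-2}$-net of size $O(n^6)$. With
probability $1-O(1/n)$, we have $\norm g\le n$ and
$\abs{\ip g{\xi^{\otimes d}}}^2\le7\log n$ throughout the net. Since
$\ip g{\xi^{\otimes d}}$ is $d\norm g$-Lipschitz in $\xi$, this implies
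$M(g)\le\sqrt\lambda$. Now apply the isoperimetric inequality in the
subspace.
\end{proof}

Let $\gamma$ be the standard Gaussian measure on $S^d$. Let $\Pol$ be the
space of homogeneous polynomials of degree $r$ in $t_0,\ldots,t_d$, with the
Bargmann norm $\norm h^2=\frac1{r!}\int\abs h^2d\gamma$
(see~\cite{Bargmann}). The monomials $\sqrt{r!/\tau!}\;t^\tau$, where
$\tau!=\prod_l\tau_l!$, form an orthonormal basis. We denote the coordinates
of $h$ in this basis by $h_\tau$. The group $\SU$ acts unitarily on $\Pol$ by
$(Uh)(T)=h(U^\top T)$, and $dU$ denotes Haar probability measure. Let $\Pi_s$
be the projection onto the monomials with $\tau_0\ge r-s$.

We also allow $h$ to take values in a finite-dimensional Hilbert space, on
which operators on $\Pol$ act trivially. Such an $h$ is \emph{dominated} if
$\norm{h(T)}\le\nu(T)^r$ for all $T$. This property is preserved by $\SU$.
The next lemma is the key step. It says that a dominated polynomial is almost
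entirely accounted for by monomials with $O(\log n)$ factors other than
$t_0$, provided that we may change basis. We write $\preceq$ for the
positive semidefinite order.

\begin{lemma}\label{localise}
There is an absolute constant $b$ with the following property. Fix $a>0$, let
$n$ be sufficiently large in terms of $a$, and suppose that $2\le d\le n$ and
$\log^2n\le r\le n$.
\begin{enumerate}\itemsep=0pt
\item[(a)] Every dominated $h$ has $\norm h^2\le n^b$.
\item[(b)] Put $s=\lceil6(a+b)\log n\rceil$. There is an operator
 $\Lambda\succeq0$ on $\Pol$, commuting with $\SU$, such that
 \[ I\preceq\Lambda+n^7\!\int U\Pi_sU^*\,dU \]
 and $\ip{\Lambda h}h\le n^{-a}$ for every dominated $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=10^{-4}$, and note that $\lambda=o(r)$ as $n\to\infty$. For
$Z\subseteq S^d$, define the operator $\Lambda_Z\succeq0$ by
$\ip{\Lambda_Zh}h=\frac1{r!}\int_Z\abs h^2d\gamma$. We will use
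\begin{align*}
 Z&=\{T:M(T)^2<(1-\delta)r\text{ or }\norm T>n\},\\
 Z'&=\{T:\abs{t_1}\le1\text{ and }\abs{t_0}^2\ge(1-2\delta)r\}.
\end{align*}
The set $Z$ is invariant, so $\Lambda_Z$ commutes with $\SU$.

\medskip\noindent\textit{Step 1: $\ip{\Lambda_Zh}h\le e^{-cr}$ for dominated
$h$.}
We must bound $\frac1{r!}\int_Z\nu^{2r}d\gamma$. Since $\nu(T)\le\norm T$,
the region $\norm T>n$ contributes at most $\binom{r+d}r$ times the
probability that a gamma variable of shape $r+d+1$ exceeds $n^2$. This is at
most $e^{-cn^2}$.

Now suppose that $M(T)^2<(1-\delta)r$. Write $T=T'+T''$ with
$\norm{T'}=\rho=\rho(T)$ and $M(T'')\le\sqrt\lambda$. By
Lemma~\ref{tensors}(a),
\[
   \nu(T)\le\avg\norm T_j\le\avg\norm{T'}_j+8\sqrt\lambda .
\]
If $\rho^2\ge(1-\delta/2)r$, then $M(T')\le M(T)+\sqrt\lambda$ gives
$M(T')^2\le(1-\delta/3)\rho^2$. Lemma~\ref{tensors}(b) then shows that
$\nu(T)\le(1-c)\rho$. As $\int\rho^{2r}d\gamma\le r!$ by
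Lemma~\ref{gaussian}, this region contributes at most $e^{-cr}$.
If $\rho^2<(1-\delta/2)r$, we use $\nu(T)\le\rho+8\sqrt\lambda$ to obtain
\[
  \nu(T)^{2r}e^{-\rho^2}\le e^{o(r)}\max_{0\le x\le(1-\delta/3)r}x^re^{-x}
  \le r!\,e^{-cr}.
\]
Lemma~\ref{gaussian} gives $\int_{\rho^2\le r}e^{\rho^2}d\gamma\le1+r$, which
completes this step.

\medskip\noindent\textit{Step 2: changing basis.}
Let $T\notin Z$, and choose $U_0$ with $\abs{(U_0T)_0}=M(T)$, so that
$(U_0T)_1=0$. If $\norm{U-U_0}_{\rm op}\le n^{-2}$, then
$\norm{UT-U_0T}\le dn^{-2}\norm T\le1$, and so $UT\in Z'$. These $U$ have
Haar measure at least $cn^{-6}$. Thus
$1\le\mathbf1_Z(T)+Cn^6\int\mathbf1_{Z'}(UT)\,dU$ for every $T$, and hence
\[
   I\preceq\Lambda_Z+Cn^6\!\int U\Lambda_{Z'}U^*\,dU .
\]
The set $Z'$ depends only on the moduli of the coordinates, so $\Lambda_{Z'}$
is diagonal in the monomial basis. Its entry at $\tau$ is the probability of
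$Z'$ when the $\abs{t_l}^2$ are independent gamma variables of shapes
$\tau_l+1$. This is at most $1/\tau_1!$, and it is at most $e^{-cr}$ if
$r-\tau_0>3\delta r$. Let $D$ be the diagonal operator with entry $1/\tau_1!$
when $r-\tau_0\le3\delta r$ and entry 0 otherwise. Since
$Cn^6e^{-cr}\le\frac12$, we conclude that
\begin{equation}\label{cover}
   I\preceq2\Lambda_Z+n^7\!\int UDU^*\,dU .
\end{equation}

\medskip\noindent\textit{Step 3: for dominated $h$ and $0\le u\le3\delta r$,}
\begin{equation}\label{decay}
   \sum_{\tau:\,\tau_0=r-u}\frac{\norm{h_\tau}^2}{\tau_1!}\le n^C(5/6)^u .
\end{equation}
Let $g\in S^d$ have independent coordinates, with $g_0=0$, with $g_1$ uniform
on the unit circle, and with $g_2,\ldots,g_d$ standard Gaussians. Let $P(g)$
be the coefficient of $z^u$ in $h(e_0+zg)$. By orthogonality of monomials,
$\expect\norm P^2$ is $(r)_u$ times the left side of \eqref{decay}.

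We need the hypercontractive bound
$\expect\norm P^4\le4^u(\expect\norm P^2)^2$ (compare~\cite{Janson}). By
Minkowski's inequality it suffices to prove this for scalar
$P=\sum_\alpha c_\alpha g^\alpha$. Put
$[\alpha]=\prod_{l\ge2}\alpha_l!=\expect\abs{g^\alpha}^2$. Then
\[
 \expect\abs P^4=\sum_\sigma[\sigma]\,
   \Bigl|\sum_{\alpha+\alpha'=\sigma}c_\alpha c_{\alpha'}\Bigr|^2,
 \qquad
 \sum_{\alpha+\alpha'=\sigma}\frac{[\sigma]}{[\alpha][\alpha']}
   \le\prod_{l\ge1}2^{\sigma_l}=4^u,
\]
and the bound follows by Cauchy--Schwarz.

Let $E$ be the event $\rho(g)\le\sqrt{r/500}$. Applying Lemma~\ref{gaussian}
to $g-g_1e_1$ shows that $E$ fails with probability at most $e^{-r/600}$. So
the complement of $E$ contributes at most a fraction
$2^ue^{-r/1200}\le\frac12$ of $\expect\norm P^2$. On $E$, we apply Cauchy's
estimate on the circle $\abs z^2=5/(4r)$. Lemma~\ref{tensors}(c) applies to
$f=zg$ with $y^2=\abs z^2\lambda$, and gives
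\[
  \norm{P(g)}^2\le(4r/5)^u
   \exp\biggl(\frac{25}9\sum_{l=1}^d\frac{\abs{g_l}^2}{l+1}+800\lambda\biggr).
\]
Because $\frac{25}9<3$, the expectation of the exponential is finite. It
equals
\[
  e^{800\lambda+25/18}\prod_{l=2}^d\Bigl(1-\frac{25}{9(l+1)}\Bigr)^{-1}
  \le n^C .
\]
Dividing by $(r)_u\ge((1-3\delta)r)^u$ proves \eqref{decay}.

\medskip
Now apply \eqref{decay} to $U^*h$. Together with Step 1 and \eqref{cover},
this gives (a). For (b), take
$\Lambda=2\Lambda_Z+n^7\int UD(I-\Pi_s)U^*\,dU$. The operator inequality
follows from \eqref{cover} and $D\Pi_s\preceq\Pi_s$. For dominated $h$ we
have $\ip{\Lambda h}h\le2e^{-cr}+n^C(5/6)^s$, which is at most $n^{-a}$ if
$b$ is large enough.
\end{proof}

We can now return to the host graph.

\begin{thm}\label{tail}
If $n$ is large and $m\ge\log^2n$, there is a positive integer
$\kappa=O(\log^2n)$ such that $\norm{\psi_{>2\kappa}}^2\le n^{-4}$.
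\end{thm}

\begin{proof}
Let $\Pol_i$ be the space $\Pol$ for the class $V_i$, with $r=n_i$. Send a
$\Gamma$-invariant $\phi\in\Hil$ to the polynomial
$\sum_X\phi(X)\prod_vT_v(X_v)$, where $X_v$ is the part of $X$ at $v$. This
takes the normalised indicator of each census to the corresponding normalised
monomial. It is therefore an isometry onto $\Pol_1$ or $\Pol_1\otimes\Pol_2$,
and it respects the action of $\UU$. It takes $\psi$ to $F$.

Apply Lemma~\ref{localise} to each class with $a=b+12$, obtaining operators
$\Lambda_i$ and a number $s=O(\log n)$. Let $\Pi$ be the projection onto
functions supported on sets that meet at most $s$ vertices of each class.
This corresponds to $\Pi_s$ or $\Pi_s\otimes\Pi_s$. We claim that
\begin{equation}\label{both}
   I\preceq\Lambda+n^{14}\!\int_\UU U\Pi U^*\,dU,
   \qquad\ip{\Lambda\psi}\psi\le2n^{-5},
\end{equation}
for some $\Lambda\succeq0$ commuting with $\UU$. In the regular case $F$ is
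dominated by Lemma~\ref{envelope}, so we can take $\Lambda=\Lambda_1$. In the
bipartite case, applying Lemma~\ref{localise}(b) to each factor in turn gives
the operator inequality with
$\Lambda=\Lambda_1\otimes I+n^7I\otimes\Lambda_2$. Regard $F$ as a polynomial
in $T_1$ with values in $\Pol_2$. By Lemmas~\ref{envelope}
and~\ref{localise}(a), $n^{-b/2}F$ is dominated. So
$\ip{(\Lambda_1\otimes I)\psi}\psi\le n^{-12}$, and the same holds for
$I\otimes\Lambda_2$. This proves \eqref{both}.

Put $\phi=\psi_{>2\kappa}$, and write $\Pi=\Pi'+\Pi''$, where $\Pi'$ keeps
the sets of size at most $2\kappa$. The range of $\Pi'$ has only levels at
most $2\kappa$, so $\Pi'U^*\phi=0$ for all $U$. The operators $\Lambda$ and
$\int U\Pi''U^*dU$ are positive semidefinite and commute with $\UU$, so they
preserve levels. Their quadratic forms at $\phi$ are therefore no larger than
at $\psi$. Also, averaging over $\Gamma$ is an orthogonal projection that
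commutes with $U$ and $\Pi''$. Hence \eqref{both} gives
\begin{equation}\label{reduced}
   \norm\phi^2\le2n^{-5}+n^{14}\max_{U\in\UU}\norm{\Pi''U^*\mu}^2 .
\end{equation}

The function $\mu$ is a product over the edges, each factor being the
$2\times2$ identity matrix indexed by the states of the two half-edges. In
$U^*\mu$ every factor is replaced by one unitary matrix. Its entries have
squared modulus $1-y$ on the diagonal and $y$ off it, for some $y\in[0,1]$.
Fix a set $S$ of $2s$ vertices, and consider the sum of
$2^{\abs X}\abs{(U^*\mu)(X)}^2$ over all sets $X$ of half-edges at vertices
of $S$. This sum factorises over the edges. An edge with two, one or no ends
in $S$ contributes $5-y$, $1+y$ or $1-y$, respectively. At most $2s^2$ edges
lie inside $S$. At most $2s\Delta\le N/2$ edges meet $S$, so the factors
$1-y$ are at least as numerous as the factors $1+y$. The sum is therefore at
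most $5^{2s^2}$, and
\[
   \norm{\Pi''U^*\mu}^2\le n^{2s}\,5^{2s^2}\,4^{-\kappa}.
\]
This is at most $n^{-19}$ for a suitable $\kappa=O(\log^2n)$, and the theorem
follows from \eqref{reduced}.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

We begin with the $k$-models. In Theorem~\ref{regular} we may assume that $n$
is large, since only finitely many pairs $(G,k)$ remain. In
Theorem~\ref{bipartite} the hypothesis forces $n$ to be large if $A$ is
large. Take $\kappa$ from Theorem~\ref{tail}. In both theorems we then have
$\kappa\le m^{1/40}\le N/4$.

By symmetry, assume that $1\le k\le N/2$. If $k\le\kappa$, we apply
Lemma~\ref{few} directly. Otherwise Lemma~\ref{levels}(a) and
Theorem~\ref{tail} give
\[
   \chi_k^2\le2\chi_\kappa^2+n^{-2},
\]
and we apply Lemma~\ref{few} to $\chi_\kappa^2$. The result is
$\chi_k^2=O(1/n)$ in the regular case and
$\chi^2_k=O\bigl((\log n)^{76}/m^2\bigr)$ in the bipartite case. The lower
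bound in Theorem~\ref{regular} is Lemma~\ref{levels}(b).

For the $p$-models, put $b_k=\binom Nkp^kq^{N-k}$. The census determines the
number of edges, so $\chi^2(\G_p,\M_p)=\sum_kb_k\chi_k^2$. This completes the
proof of Theorem~\ref{bipartite}.

For orientations, let $\mu'$ be the indicator of the sets containing exactly
one half of every edge. The matrix
$U=2^{-1/2}\bigl(\begin{smallmatrix}1&i\\ i&1\end{smallmatrix}\bigr)$ lies in
$\SU$ and satisfies $U\mu=i^N\mu'$. So the average of $\mu'$ over $\Gamma$
has the same norm as $\psi$. As in \eqref{norm}, its squared norm is
$\bigl(1+\chi^2(\Or,\B_*)\bigr)/u_N$, while
$\norm\psi^2=\sum_kw_k(1+\chi_k^2)$. Since $\sum_ku_ku_{N-k}=1$, we obtain
the identity
\[
   \chi^2(\Or,\B_*)=\sum_{k=0}^Nu_ku_{N-k}\,\chi_k^2 .
\]
The right side is $O(1/n)$, which completes the proof of
Theorem~\ref{regular}.

\medskip
It remains to prove Corollary~\ref{transfer}. Part (a) is the
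Cauchy--Schwarz inequality. Part (b) follows because $\D'$ is the same for
both hosts. For (c), Cauchy--Schwarz also gives
$\Prob_{\G_k}(E)\le C\sqrt{\Prob_{\B_k}(E)}$, and we have
$\Prob_{\I_p}(\X_k)=b_k^2/w_k$. For $t\ge1$, let $K$ be the set of $k$ with
$\abs{k-Np}\le t\sqrt{Npq}$. From
$w_k\le C\bigl((1+k)^{-1/2}+(1+N-k)^{-1/2}\bigr)$ we find that
$\sum_{k\in K}w_k\le Ct$. By the Chebyshev and Cauchy--Schwarz inequalities,
\[
  \Prob_{\G_p}(E)\le t^{-2}+C\sum_{k\in K}b_k\sqrt{\Prob_{\B_k}(E)}
  \le t^{-2}+C\sqrt{t\,\Prob_{\I_p}(E)} .
\]
If $E$ is not empty, choosing $t=\Prob_{\I_p}(E)^{-1/5}$ gives (c).

\section{Concluding remarks}

The host must be simple. If we double every edge of a perfect matching, the
degrees of a subgraph come in equal pairs, and so every entry of the census
is even.

Corollary~\ref{transfer}(a) gives the asymptotic probability of any event
whose binomial probability is much larger than $1/n$. For complete hosts, the
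pointwise estimates of \cite{MW97,MS,LW1,LW2} also handle much rarer events
within their ranges, and our theorems do not replace them for that purpose.
We have also not treated the model of~\cite{MS} in which the degrees of one
class are prescribed, nor the pairing of in-degrees with out-degrees in a
digraph.

The logarithms in Theorem~\ref{bipartite} come from Lemmas~\ref{few}
and~\ref{localise}. We expect that the condition $m\to\infty$ is enough to
make the divergence tend to zero.

\end{document}
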